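\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title{A Short Completeness Proof\\ for the Logic of Injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
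Ad\'amek, H\'ebert and Sousa showed that, in a strongly locally ranked
category, every finitary injectivity consequence of a set of finitary
morphisms has a finite formal proof, and they extended this to $k$-ary
morphisms. We obtain both theorems from one short argument, consisting of
two lemmas and the construction of one directed diagram. The argument does
not use their hypothesis that the right-hand class of the factorization
system is closed under filtered colimits.
\end{abstract}

\section{Introduction}

An object $X$ is \emph{injective} with respect to $h\colon A\to B$ if each
morphism $A\to X$ has the form $u\cdot h$ for some $u\colon B\to X$. For a
set $\HH$ of morphisms, write $\HH\models h$ if all objects that are
injective with respect to the members of $\HH$ are injective with respect
to $h$ as well. The problem is to describe these \emph{injectivity
consequences} $h$ by rules of deduction.

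Ad\'amek, H\'ebert and Sousa \cite{AHS} solved it with three rules:
\textsc{cancellation}, \textsc{pushout} and \textsc{transfinite
composition}. Their main theorem \cite[6.2]{AHS} concerns a strongly
locally ranked category, which comes with a factorization system
$(\E,\M)$. It says that if $\HH\models h$ and all the domains and codomains
have finite rank, then $h$ has a finite proof from $\HH$. The corresponding
statement for rank $k$ and proofs of length less than $k$ is
\cite[6.6]{AHS}.

The difficulty is that an object of finite rank is small only with respect
to diagrams of $\M$-morphisms, whereas the morphisms occurring in proofs
need not lie in $\M$. The proof in \cite{AHS} first constructs weak
reflections, from a diagram indexed by words of finite sets, in the case
where all composites of pushouts of members of $\HH$ lie in $\M$. It
reduces the general case to this one by a transfinite sequence of
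reflective subcategories. The hypotheses are then verified in the last of
these subcategories, and formal proofs are translated from there back to
the given category. Rank $k$ is treated by analogy.

We avoid this reduction by choosing the objects of the diagram suitably.
Call an object \emph{rigid} if every provable morphism out of it lies in
$\M$. Because provable morphisms are closed under \textsc{cancellation}, a
single wide pushout takes any object of rank $k$ to a rigid one. We can
therefore build a $k$-directed diagram of provable morphisms out of rigid
objects alone. This is automatically a diagram of $\M$-morphisms, its
colimit is injective with respect to $\HH$, and completeness follows in a
few lines. No change of category is needed, and all $k$ are handled
together. Sections 2 and 3 recall the definitions. The whole proof is in
Section 4 and Theorem \ref{main}, and it uses no result of \cite{AHS}.

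\medskip
\noindent\textbf{Related work.} The finitary rules go back to Ro\c su
\cite{R} and to Ad\'amek, Sobral and Sousa \cite{ASS}, who studied them for
epimorphisms. Two of our steps are taken from the proof of
\cite[6.2]{AHS}. The wide pushout of quotients in Lemma \ref{rigid} appears
in part (2) of that proof, for the case $\HH\subseteq\E$, and the closing
factorization argument in Theorem \ref{main} is that of part (1).

Our diagram is a variant of the fat small object argument of Makkai,
Rosick\'y and Vok\v r\'\i nek \cite{MRV}, which refines Quillen's argument
\cite{Q} by means of Lurie's good colimits \cite[A.1.5]{L}; see also Henry
\cite[Section 4]{H}. In particular, Lemma \ref{glue} is essentially
\cite[4.5, 4.6, 4.8]{MRV}, and adjoining upper bounds in $k$ stages follows
\cite[4.10]{MRV}. We prove the little that we need of this. The fat small
object argument of \cite{MRV} assumes presentable domains, so it does not
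meet the difficulty described above. What we add is the restriction to
rigid objects, which makes the method work with ranks.

\section{The $k$-ary logic}

\begin{assumption}
Below, $\A$ is a cocomplete category and $k$ is an infinite regular
cardinal. A set is \emph{$k$-small} if it has fewer than $k$ elements, and a
diagram is $k$-small if its scheme has fewer than $k$ morphisms.
\end{assumption}

\begin{definition}
Let $\lambda$ be an ordinal and let $(C_\alpha)_{\alpha\le\lambda}$ be a
chain which is \emph{smooth}, that is, $C_\beta$ is the colimit of
$(C_\alpha)_{\alpha<\beta}$ for each limit ordinal $\beta\le\lambda$. Then
$C_0\to C_\lambda$ is called a \emph{$\lambda$-composite} of the morphisms
$C_\alpha\to C_{\alpha+1}$, $\alpha<\lambda$. The rules of the
\emph{$k$-ary logic} are:
\begin{center}
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{lcl}
\textsc{cancellation} & $\dfrac{g\cdot f}{f}$ & \\
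\textsc{pushout} & $\dfrac{f}{f'}$ &
  if $f'$ is opposite to $f$ in a pushout square\\
\textsc{composition} & $\dfrac{f_\alpha\ \ (\alpha<\lambda)}{f}$ &
  if $f$ is a $\lambda$-composite of the $f_\alpha$, $\lambda<k$.
\end{tabular}
\end{center}
A \emph{$k$-ary proof} of $h$ from $\HH$ is a well-ordered sequence of fewer
than $k$ morphisms, ending with $h$, in which each term belongs to $\HH$ or
follows from earlier terms by a rule. We write $\HH\vdash_k h$ if there is
one.
\end{definition}

\begin{remark}\label{sound}
(a) The $0$-composites are the identity morphisms. For $k=\omega$,
\textsc{composition} thus amounts to the axiom \textsc{identity} together
with binary composition, and we have the finitary system of
\cite[2.4]{AHS}.

(b) The logic is sound. An object injective with respect to the premises of
a rule is injective with respect to its conclusion: this is immediate for
\textsc{cancellation}, it follows from the universal property for
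\textsc{pushout}, and for \textsc{composition} one extends a morphism along
the chain step by step.
\end{remark}

\section{Objects of rank $k$}

\begin{remark}\label{fs}
Factorization systems $(\E,\M)$ are understood in the usual sense
\cite[Section 14]{ACC}. We use these standard facts: both classes contain
the isomorphisms and are closed under composition; each morphism is
$m\cdot e$ for some $e\in\E$ and $m\in\M$; and for any family of
$\E$-morphisms with domain $B$, the morphism from $B$ to their wide pushout
lies in $\E$. The system is \emph{left-proper} if $\E$ consists of
epimorphisms. The \emph{$\E$-quotients} of $B$ are then the isomorphism
classes of $\E$-morphisms with domain $B$.
\end{remark}

\begin{definition}[{\cite[4.2]{AHS}}]\label{rank}
For a regular cardinal $k$, an object $B$ has \emph{rank $k$} if
\begin{enumerate}
\item[(a)] $\hom(B,-)$ preserves the colimit of every $k$-filtered diagram
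whose connecting morphisms lie in $\M$, and
\item[(b)] the $\E$-quotients of $B$ are fewer than $k$.
\end{enumerate}
A morphism between objects of rank $k$ is \emph{$k$-ary}, or
\emph{finitary} when $k=\omega$.
\end{definition}

\begin{definition}[{\cite[4.5]{AHS}}]\label{slr}
A category with a left-proper factorization system is \emph{strongly
locally ranked} if
\begin{enumerate}
\item[(i)] it is cocomplete;
\item[(ii)] each object has a rank, and for each $k$ there is only a set of
isomorphism classes of objects of rank $k$;
\item[(iii)] for each $k$, $\E$-quotients and $k$-small colimits of objects
of rank $k$ have rank $k$;
\item[(iv)] the subcategory of $\M$-morphisms is closed under filtered
colimits.
\end{enumerate}
\end{definition}

\section{A construction of injective objects}

\begin{assumption}\label{ass}
The cocomplete category $\A$ has a left-proper factorization system
$(\E,\M)$. We are given a set $\A_k$ of objects of rank $k$ which is closed,
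up to isomorphism, under $k$-small colimits and $\E$-quotients. We always
choose such colimits and quotients in $\A_k$. As in \cite{AHS}, a morphism
between objects of $\A_k$ is called \emph{petty}. Finally, $\HH$ is a set of
petty morphisms.
\end{assumption}

\begin{convention}\label{conv}
(a) A petty morphism is \emph{provable} if it has a $k$-ary proof from
$\HH$ involving only objects of $\A_k$. Since $k$ is regular, fewer than $k$
proofs can be concatenated into one. Hence the set of provable morphisms is
closed under the three rules, applied within $\A_k$.

(b) Let $D$ be a diagram in $\A_k$ indexed by a poset $I$, with objects
$D_i$ and connecting morphisms $d_{ji}\colon D_j\to D_i$ for $j\le i$. Put
$\dn i=\{j : j\le i\}$. A subset $S\subseteq I$ is a \emph{down-set} if
$i\in S$ implies $\dn i\subseteq S$. For a $k$-small down-set $S$, let
$D[S]\in\A_k$ be a colimit of the restriction of $D$ to $S$, where we take
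$D[\dn i]=D_i$. An inclusion $S\subseteq T$ of such sets induces a morphism
$D[S]\to D[T]$. In particular, if $\dn i$ is $k$-small we have
\[
\ell_i\colon D[\dn i\setminus\{i\}]\longrightarrow D_i .
\]
\end{convention}

\begin{lemma}\label{glue}
Let $I$ be well-founded and let $S\subseteq T$ be $k$-small down-sets. If
$\ell_i$ is provable for all $i\in T\setminus S$, then $D[S]\to D[T]$ is
provable.
\end{lemma}

\begin{proof}
As $I$ is well-founded, we can list $T\setminus S$ without repetition as
$(i_\alpha)_{\alpha<\lambda}$, $\lambda<k$, so that $i_\beta<i_\alpha$
implies $\beta<\alpha$. The sets $S_\alpha=S\cup\{i_\beta:\beta<\alpha\}$,
$\alpha\le\lambda$, are down-sets, and at a limit ordinal $S_\alpha$ is the
union of the earlier ones. So the objects $D[S_\alpha]$ form a smooth chain
from $D[S]$ to $D[T]$.

Let $i=i_\alpha$. A cocone on $S_{\alpha+1}$ consists of a cocone on
$S_\alpha$ and a morphism out of $D_i$ which induce the same cocone on
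$\dn i\setminus\{i\}$. In other words,
\[
\xymatrix{
D[\dn i\setminus\{i\}]\ar[r]^-{\ell_i}\ar[d] & D_i\ar[d]\\
D[S_\alpha]\ar[r] & D[S_{\alpha+1}]
}
\]
is a pushout. Now apply \textsc{pushout} and \textsc{composition}.
\end{proof}

Let $T$ consist of a least element $0$ and pairwise incomparable elements
above it, and let $S=\{0\}$. The lemma then says that a wide pushout of
fewer than $k$ provable morphisms is provable.

\begin{definition}
An object of $\A_k$ is \emph{rigid} if all provable morphisms with that
domain lie in $\M$.
\end{definition}

\begin{lemma}\label{rigid}
For each $B\in\A_k$ there is a provable morphism $q\colon B\to R$ with $R$
rigid.
\end{lemma}

\begin{proof}
For each $\E$-quotient of $B$ that has a provable representative, choose
one. This gives fewer than $k$ morphisms $e_t$, by \ref{rank}(b). Their wide
pushout $q\colon B\to R$ is provable by Lemma \ref{glue}, and it lies in
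$\E$.

Let $f$ be provable with domain $R$, and write $f=m\cdot e$ with $e\in\E$
petty and $m\in\M$. By \textsc{cancellation} $e$ is provable. So $e\cdot q$
is a provable member of $\E$, and represents the same quotient as some
$e_t$. Since $q$ factors through $e_t$, we have $q=p\cdot e\cdot q$ for some
$p$, and $p\cdot e=\id$ because $q$ is an epimorphism. Thus the epimorphism
$e$ is invertible, and $f\in\M$.
\end{proof}

\begin{construction}\label{con}
Let $R$ be rigid. We define increasing posets $I_\alpha$, $\alpha\le k$,
each a down-set of the later ones, and a diagram $D$ on them. Start with
$I_0=\{0\}$ and $D_0=R$, and take unions at limit ordinals. To obtain
$I_{\alpha+1}$ from $I_\alpha$, add one new element $i$ for every pair
consisting of
\begin{itemize}
\item a nonempty $k$-small down-set $S$ of $I_\alpha$, and
\item a provable morphism $f\colon D[S]\to R'$ with $R'$ rigid.
\end{itemize}
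The elements strictly below $i$ are, by definition, those of $S$. Put
$D_i=R'$, and for $j\in S$ let $d_{ji}$ be the colimit morphism
$D_j\to D[S]$ followed by $f$. These morphisms form a cocone, so $D$ remains
a functor, and $\ell_i=f$.

Put $I=I_k$. This poset is well-founded, because $j<i$ implies that $j$ was
added before $i$. By construction $0$ is its least element, each $\dn i$ is
$k$-small, each $D_i$ is rigid, and $\ell_i$ is provable for $i\ne0$.
\end{construction}

\begin{proposition}\label{prop}
The diagram $D$ is $k$-directed, and its connecting morphisms are provable
and lie in $\M$. Its colimit $c_i\colon D_i\to X$ $(i\in I)$ is injective
with respect to all members of $\HH$.
\end{proposition}

\begin{proof}
(1) For $j\le i$, Lemma \ref{glue} applied to $\dn j\subseteq\dn i$ shows
that $d_{ji}$ is provable. It lies in $\M$ because $D_j$ is rigid.

(2) Let $S\subseteq I$ be a nonempty $k$-small down-set and let
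$g\colon D[S]\to Y$ be provable. By regularity $S\subseteq I_\alpha$ for
some $\alpha<k$, and Lemma \ref{rigid} gives a provable $q\colon Y\to R'$
with $R'$ rigid. The pair $(S,q\cdot g)$ therefore contributes an upper
bound $i$ of $S$ with $\ell_i=q\cdot g$. Again by regularity, each $k$-small
subset of $I$ is contained in such a set $S$. Taking $g=\id$, we see that
$I$ is $k$-directed.

(3) Let $h\colon P\to Q$ be in $\HH$ and let $u\colon P\to X$. By (1), (2)
and \ref{rank}(a), $u=c_j\cdot v$ for some $j$ and some $v\colon P\to D_j$.
Form the pushout on the left:
\[
\xymatrix{
P\ar[r]^h\ar[d]_v & Q\ar[d]^w & & \\
D_j\ar[r]_g & Y\ar[r]_q & D_i\ar[r]_{c_i} & X .
}
\]
Then $g$ is provable, so (2) with $S=\dn j$ yields $i>j$ and $q$ with
$d_{ji}=q\cdot g$. Hence
$u=c_i\cdot q\cdot g\cdot v=(c_i\cdot q\cdot w)\cdot h$.
\end{proof}

\section{Completeness of the $k$-ary logic}

\begin{theorem}\label{main}
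Under Assumption \ref{ass}, every petty morphism $h$ with $\HH\models h$ is
provable. In particular, $\HH\vdash_k h$.
\end{theorem}

\begin{proof}
Let $h\colon A\to B$. Choose a provable $r\colon A\to R$ with $R$ rigid, and
apply Construction \ref{con} to $R$. By Proposition \ref{prop} the colimit
$X$ is injective with respect to $\HH$, hence with respect to $h$, and it is
preserved by $\hom(A,-)$ and $\hom(B,-)$.

So $c_0\cdot r=u\cdot h$ for some $u\colon B\to X$, and $u=c_i\cdot v$ for
some $i$ and some $v\colon B\to D_i$. The morphisms $v\cdot h$ and
$d_{0i}\cdot r$ from $A$ to $D_i$ become equal after composing with $c_i$.
They therefore become equal after composing with $d_{ij}$ for some $j\ge i$:
\[
(d_{ij}\cdot v)\cdot h=d_{0j}\cdot r .
\]
The right-hand side is provable, and \textsc{cancellation} gives $h$.
\end{proof}

\begin{corollary}[{\cite[6.2 and 6.6]{AHS}}]\label{kary}
In a strongly locally ranked category, let $\HH\cup\{h\}$ be a set of
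$k$-ary morphisms. Then $\HH\models h$ if and only if $\HH\vdash_k h$. In
particular, the finitary logic is complete.
\end{corollary}

\begin{proof}
Let $\A_k$ be a set of objects of rank $k$ containing a copy of each such
object, as well as the domains and codomains of the given morphisms. It
exists by \ref{slr}(ii) and satisfies Assumption \ref{ass} by
\ref{slr}(iii). Apply Theorem \ref{main} and Remark \ref{sound}(b).
\end{proof}

\begin{remark}
Theorem \ref{main} also contains the version for petty morphisms in
\cite[6.3]{AHS}, whose hypotheses are Assumption \ref{ass} with $k=\omega$
together with \ref{slr}(iv).
\end{remark}

\begin{corollary}[{\cite[6.4 and 6.7]{AHS}}]
Let $\HH\models h$ in a strongly locally ranked category, where $\HH$ is a
set.
\begin{enumerate}
\item[(a)] If all these morphisms are finitary, then $\HH_0\models h$ for
some finite $\HH_0\subseteq\HH$.
\item[(b)] In any case, $\HH\vdash_k h$ for some $k$. Thus the logic with no
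bound on the length of composites and proofs is complete.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), let $\HH_0$ consist of the members of $\HH$ used in a finite proof
of $h$. For (b), an object of rank $k$ has every larger regular cardinal as
a rank too. Hence all the given morphisms are $k$-ary for one $k$, and
Corollary \ref{kary} applies.
\end{proof}

\section{Counterexamples}

\begin{example}
Assumption \ref{ass} does not imply \ref{slr}(iv), so Theorem \ref{main}
covers more than \cite[6.3]{AHS}. In the category of topological spaces let
$\E$ be the continuous surjections and $\M$ the embeddings. Finite spaces
have finitely many $\E$-quotients and are closed under these and under
finite colimits. Their hom-functors preserve directed colimits of embeddings
\cite[Section 3]{AHRT}, and hence filtered ones \cite[1.5]{AR}. So the
finitary logic is complete for maps between finite spaces.

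Condition \ref{slr}(iv) fails, as observed in \cite[Section 3]{AHRT}. For
instance, the inclusions of the finite subspaces of $\mathbb{Q}$ form a
cocone of embeddings. The colimit of these subspaces is discrete, so the
induced map to $\mathbb{Q}$ is not an embedding.
\end{example}

\begin{example}
The bound \ref{rank}(b) on the number of quotients was used only in Lemma
\ref{rigid}, but it cannot be omitted. Let $\A$ be the chain
$0<1<\dots<\omega$, with all morphisms in $\E$ and only identities in $\M$.
With $k=\omega$ and all objects in $\A_\omega$, everything in Assumption
\ref{ass} holds except that bound. Put $\HH=\{n\to n+1 : n<\omega\}$. The
only object injective with respect to $\HH$ is $\omega$, so
$\HH\models(0\to\omega)$. Given a finite subset of $\HH$, any large enough
$n<\omega$ is injective with respect to it but not with respect to
$0\to\omega$. By soundness, $0\to\omega$ has no finite proof.
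\end{example}

\begin{thebibliography}{99}

\bibitem{AHS} J. Ad\'amek, M. H\'ebert and L. Sousa, A logic of injectivity,
\emph{J. Homotopy Relat. Struct.} 2 (2007), no.~2, 13--47. Item numbers
refer to arXiv:0709.2461.

\bibitem{ACC} J. Ad\'amek, H. Herrlich and G. E. Strecker, \emph{Abstract and
Concrete Categories}, Wiley, 1990.

\bibitem{AHRT} J. Ad\'amek, M. Hu\v sek, J. Rosick\'y and W. Tholen,
Smallness in topology, arXiv:2302.00050.

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally Presentable and
Accessible Categories}, Cambridge University Press, 1994.

\bibitem{ASS} J. Ad\'amek, M. Sobral and L. Sousa, A logic of implications in
algebra and coalgebra, \emph{Algebra Universalis} 61 (2009), 313--337.

\bibitem{H} S. Henry, Minimal model structures, arXiv:2011.13408.

\bibitem{L} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press,
2009.

\bibitem{MRV} M. Makkai, J. Rosick\'y and L. Vok\v r\'\i nek, On a fat small
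object argument, \emph{Adv. Math.} 254 (2014), 49--68. Item numbers refer to
arXiv:1304.6974.

\bibitem{Q} D. Quillen, \emph{Homotopical Algebra}, Lecture Notes in
Mathematics 43, Springer, 1967.

\bibitem{R} G. Ro\c su, Complete categorical deduction for satisfaction as
injectivity, in \emph{Algebra, Meaning, and Computation}, Lecture Notes in
Computer Science 4060, Springer, 2006.

\end{thebibliography}
\end{document}
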